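\documentclass[psamsfonts]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Self-shrinkers with unbounded curvature]{Properly immersed higher codimension self-shrinkers with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

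\begin{document}

\begin{abstract}
We show that a self-shrinker of finite entropy need not have bounded curvature. For every $n\ge 7$ we construct a smooth, properly immersed Lagrangian self-shrinker in $\C^n$ whose second fundamental form is unbounded. It stays within a bounded distance of a line, and the self-similar flow that it generates has Type II singularities along that line.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An immersion $F:M^n\to\R^N$ is a self-shrinker if its mean curvature vector and the normal part of its position vector are related by
\begin{equation}\label{shrinker}
H=-\frac{F^\perp}{2}.
\end{equation}
Equivalently, the immersions $F_t=\sqrt{-t}\,F$, $t<0$, move by mean curvature. By Huisken's monotonicity formula \cite{Hu}, shrinkers model the singularities of the flow. The relevant ones are the proper ones, since for a complete shrinker properness is equivalent to having at most Euclidean volume growth, and to having finite entropy \cite{DX,CZ,CM}.

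Much of the theory of noncompact shrinkers starts from a hypothesis on the ends which bounds the second fundamental form $A$. This is the case for Wang's theorem \cite{Wang} that a shrinker is determined by a regular asymptotic cone, for its elliptic proof by Bernstein \cite{Ber}, and for Khan's extension \cite{Kh} to proper immersions of any codimension. It is natural to ask how much control at infinity comes for free, and the first question is whether every proper shrinker has bounded curvature. For embedded surfaces in $\R^3$ this would follow from Ilmanen's conjecture \cite{Il} that there are finitely many ends, each conical or cylindrical. To our knowledge no counterexample was known in any dimension or codimension. We prove the following theorem.

\begin{thm}\label{main}
For every $n\ge 7$ there are a connected manifold $M^n$ without boundary and a smooth, proper, Lagrangian immersion $F:M\to\C^n$ which satisfies \eqref{shrinker} and has
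\[
\sup_M|A|=\infty .
\]
The image of $F$ lies within a bounded distance of a line $\ell$ through the origin, and $F$ has at most linear volume growth.
\end{thm}

Here is the heuristic behind the construction. Far out along a ray, the cross-sections of a shrinker approximately follow a rescaled mean curvature flow of one dimension less. For the curvature to be unbounded, this flow should develop a Type II singularity at exactly the time $t=0$. In general that is a coincidence, and there is no parameter with which to arrange it. In the Lagrangian setting it can be forced by symmetry. Our cross-sections lie in a fixed sphere and are swept out by closed curves in a two-dimensional quotient. Reflection symmetries drive these curves towards the boundary of a lune whose vertices are singular orbits. Near the vertices one expects Lawlor necks \cite{La} that pinch in infinite rescaled time, like those constructed in flat tori by Su, Tsai and Wood \cite{STW}.

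The proof uses no gluing and no asymptotic analysis of necks. In Section 2 we reduce \eqref{shrinker} to an equation for Legendrian surfaces in a contact five-manifold, and then to the scalar equation \eqref{pde} in two variables. In Section 3 we take the largest subsolution of \eqref{pde} on a rectangle, subject to bounds on the function and its gradient. The gradient graph of a viscosity solution of an equation of special Lagrangian type need not be smooth \cite{MS}. In our case the phase stays in $(0,\pi/2)$ and the coefficient matrix is a concave function of the gradient, and these two facts give smoothness. Section 4 describes the solution at the boundary. Its key estimate, in Proposition \ref{cluster}, shows that the surface approaches the singular orbits, but only at infinity. In Section 5 we complete the surface by reflection. The resulting shrinker contains arbitrarily small orbits of a group which acts without fixed points, and so its curvature is unbounded.

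Self-similar flows are the standard examples of Type I behavior. Theorem \ref{main} shows that they can also have singularities of Type II.

\begin{cor}\label{typeII}
The smooth flow $F_t=\sqrt{-t}\,F$ has finite entropy, and it has a Type II singularity at time $0$ at each $x\in\ell\setminus\{0\}$. That is, there are $t_j\nearrow0$ and $p_j\in M$ with $F_{t_j}(p_j)\to x$ and $|t_j|\,|A_{F_{t_j}}(p_j)|^2\to\infty$.
\end{cor}

Our examples are immersed and have codimension $n$. They do not decide the question for hypersurfaces, and we do not determine the rate at which $|A|$ grows.

The closest positive results are for embedded surfaces in $\R^3$. Song \cite{So} proved a linear bound for $|A|$ under natural assumptions, and Wang \cite{Wang2} proved Ilmanen's conjecture for shrinkers of finite topology. The parallel question for shrinking Ricci solitons has been studied by Munteanu and Wang \cite{MW}, among others. Symmetry reductions related to ours were used by Anciaux \cite{Anc}, Lee and Wang \cite{LW}, and Joyce, Lee and Tsui \cite{JLT} to obtain Lagrangian shrinkers from explicit formulas or ordinary differential equations.

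Several of our tools are adapted from elsewhere. Joyce \cite{Jo} constructed invariant special Lagrangians from a planar Dirichlet problem, and Harvey and Lawson \cite{HL2} applied Perron's method to the special Lagrangian equation. The Legendre transform in Section 3 is in the spirit of \cite{CSY}, and our concavity property implies the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}. The oscillation argument at the boundary follows Krylov's (see \cite[Theorem 9.31]{GT}). Completion by reflection goes back to Lawson \cite{Law}, and the area bound near a mirror is analogous to a theorem of Chirka \cite{Ch}.

\section{Preliminaries and the Symmetry Reduction}

Fix an integer $k\ge3$. We will construct a shrinker of dimension $n=2k+1$. Let
\[
Y=\{(z_1,z_2,w)\in\C^3\;:\;|z_1|^2+|z_2|^2=4k,\ z_1z_2\ne0\},
\]
and consider on $Y$ the forms
\[
\alpha=\im(\bar z_1dz_1+\bar z_2dz_2+\bar w\,dw),\qquad
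\Upsilon=-i(z_1z_2)^{k-1}(z_1dz_2-z_2dz_1)\wedge dw .
\]
The vector field $K=(iz_1,iz_2,0)$ has $\alpha(K)=4k$ and annihilates $d\alpha$ and $\Upsilon$. Projection along $K$ identifies $\ker\alpha$ with the Hermitian complement of $(z_1,z_2,0)$ in $\C^3$. On this complement $d\alpha$ is twice the K\"ahler form and $\Upsilon$ is a complex volume form. In particular $\alpha$ is a contact form.

We give $Y$ the metric for which this identification is an isometry and $K$ is a unit normal to $\ker\alpha$. Let $\Upsilon_0$ be the positive multiple of $\Upsilon$ whose real part has comass one, and define a complex structure $J$ on $\ker\alpha$ by $\re\Upsilon_0=\langle J\cdot,\cdot\rangle$.

\begin{defn}
An immersed surface $S$ in $Y$ is \emph{special Legendrian} if $\alpha|_S=0$ and $\im\Upsilon|_S=0$. We orient it so that $\Upsilon|_S>0$.
\end{defn}

Equivalently, $\re\Upsilon_0$ is the area form of $S$, or the tangent planes of $S$ are $J$-complex lines \cite{HL1}. Such a surface is a pseudoholomorphic curve in $Y\times\R$. Hence its mean curvature is bounded on compact subsets of $Y$, independently of $S$ (see \cite{Fi}), and so is $\Delta_Sh$ for any fixed smooth function $h$ on $Y$.

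\begin{lem}\label{reduction}
Let $S$ be special Legendrian.
\begin{enumerate}
\item The map $F:S\times S^1\times S^{k-1}\times S^{k-1}\to\C^k\times\C^k\times\C$ given by
\[
F(p,e^{it},a_1,a_2)=\big(e^{it}z_1(p)\,a_1,\ e^{it}z_2(p)\,a_2,\ w(p)\big)
\]
is a Lagrangian immersion satisfying \eqref{shrinker}.
\item If $f$ is one of $\re w$, $\im w$, $\im(z_1\bar z_2)$, then $|\Delta_Sf|\le C(|f|+|\nabla f|)$, where $C$ is locally bounded on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The map is an immersion because $z_1z_2\ne0$ and $K$ is not tangent to $S$. Let $\lambda=\langle ix,\cdot\rangle$ be the Liouville form of $\C^n$ and $\Omega$ the standard holomorphic volume form. Then
\[
F^*\lambda=4k\,dt,\qquad F^*\Omega=\pm e^{2ikt}\,dt\wedge\Upsilon\wedge d\mathrm{vol}_{S^{k-1}\times S^{k-1}} .
\]
So $F$ is Lagrangian, and its Lagrangian angle $\theta$ satisfies $d\theta=2k\,dt=\frac12F^*\lambda$. Therefore $H=i\nabla\theta=\frac i2(iF)^T=-\frac12F^\perp$.

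Let $\mathcal L=\Delta-\frac12\nabla_{F^T}$. Linear functions $h$ satisfy $\mathcal Lh=-h/2$. A traceless Hermitian form $h$ has trace zero on every Lagrangian plane, so it satisfies $\mathcal Lh=-h$. We apply this to $\re w$, to $\im w$, and to the imaginary part of the Hermitian product of the two $\C^k$ components, which is $\im(z_1\bar z_2)\,(a_1\cdot a_2)$. The induced metric is a warped product, and $a_1\cdot a_2$ is an eigenfunction on both spheres. On functions of $p\in S$ alone, $\mathcal L$ is $\Delta_S$ plus the derivative along the gradient of $(k-1)\log|z_1z_2|-|w|^2/4$. This proves (2).
\end{proof}

Where $w\ne0$ we use local coordinates $(\psi,\chi,v,\xi,\eta)$ on $Y$ defined by
\[
z_1=\sqrt{2k(1-\xi)}\,e^{i(v+\psi)/2},\quad
z_2=\sqrt{2k(1+\xi)}\,e^{i(v-\psi)/2},\quad
w=\sqrt{2k\eta}\,e^{i\chi}.
\]
Set $\Theta=\frac\pi2-\chi-kv$. A direct computation gives $\alpha=2k(dv-\xi\,d\psi+\eta\,d\chi)$ and
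\begin{equation}\label{upsilon}
\Upsilon=|z_1z_2|^k|w|\,e^{-i\Theta}\Big(d\psi+\frac{i\,d\xi}{1-\xi^2}\Big)\wedge\Big(d\chi-\frac{i\,d\eta}{2\eta}\Big).
\end{equation}

\begin{notn}
We write $x=(\psi,\chi)$ and $p=(\xi,-\eta)$, and we set
\[
\cP=\{p:|\xi|<1,\ \eta>0\},\qquad G(p)=\diag(1-\xi^2,\,2\eta).
\]
The matrix $G$ is a concave function of $p$. For $p\in\cP$ and a symmetric matrix $X$, let $\Phi(X,p)=\arctan\lambda_1+\arctan\lambda_2$, where $\lambda_1,\lambda_2$ are the eigenvalues of $G(p)^{-1}X$. When $0<\Theta<\pi/2$ we write $\tau=\cot\Theta$, so that $0<\tau\le1/\Theta$.
\end{notn}

By \eqref{upsilon}, the $1$-jet $\{v=V(x),\ p=DV(x)\}$ of a smooth function $V$ with $DV\in\cP$ is special Legendrian if
\begin{equation}\label{pde}
\Phi(D^2V,DV)=\Theta(x,V)=\frac\pi2-\chi-kV .
\end{equation}
Note that $\Phi$ has the sign of $\lambda_1+\lambda_2$. Also, for $0<\Theta<\pi/2$,
\begin{equation}\label{algebra}
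\Phi(X,p)\ge\Theta\iff X+\tau G>0\ \text{ and }\ \det(X+\tau G)\ge(1+\tau^2)\det G .
\end{equation}
Indeed, both sides force $\lambda_1,\lambda_2>-\tau$. In that range $|\Phi-\Theta|<\pi$, and $\sin(\Phi-\Theta)$ is a positive multiple of $(\lambda_1+\tau)(\lambda_2+\tau)-1-\tau^2$.

Finally, we will use three isometric involutions of $Y$. With $\zeta=e^{i\pi/2k}$, they and their effects on the coordinates are
\begin{align*}
\sigma_0(z_1,z_2,w)&=(\bar z_1,\bar z_2,\bar w), & (\psi,\chi,v,\xi)&\mapsto(-\psi,-\chi,-v,\xi),\\
\sigma_+(z_1,z_2,w)&=(\bar z_2,\bar z_1,-\bar w), & (\psi,\chi,v,\xi)&\mapsto(\psi,\pi-\chi,-v,-\xi),\\
\sigma_-(z_1,z_2,w)&=(\zeta\bar z_2,\zeta\bar z_1,\bar w), & (\psi,\chi,v,\xi)&\mapsto(\psi,-\chi,\tfrac\pi k-v,-\xi).
\end{align*}
Each has a two-dimensional fixed set and satisfies $\sigma^*\alpha=-\alpha$ and $\sigma^*\Upsilon=-\overline\Upsilon$. So each maps special Legendrian surfaces to special Legendrian surfaces, reversing orientation. They generate a finite group $\cG$.

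\section{A Dirichlet Problem on a Rectangle}

Let $Q=(0,2\pi)\times(0,\pi/2)$ and $V_0=(\pi/2-\chi)/k$. The function $V_0$ solves \eqref{pde} with $\Theta=0$. We say that a smooth function $\varphi$ \emph{touches $U$ from above} at $x$ if $U-\varphi$ has a local maximum at $x$, and \emph{from below} if it has a local minimum there.

\begin{defn}\label{class}
Let $\cS$ be the set of upper semicontinuous functions $U$ on $Q$ with the following properties. In (c) and (d), $\varphi$ is any function touching $U$ from above at a point $x$, and $\Theta=\Theta(x,U(x))$.
\begin{enumerate}[(a)]
\item $0\le U\le\min\{V_0,\psi,2\pi-\psi\}$.
\item $U$ is $1$-Lipschitz in $\psi$ and nonincreasing in $\chi$.
\item If $D\varphi(x)\in\cP$, then $\Phi(D^2\varphi,D\varphi)\ge\Theta$ at $x$.
\item If $\Theta>0$, then $D^2\varphi+\tau G(D\varphi)\ge0$ at $x$.
\end{enumerate}
\end{defn}

By (a) we have $0\le\Theta<\pi/2$, and by (b) we always have $D\varphi(x)\in\overline\cP$. When $D\varphi(x)\in\cP$, condition (d) follows from (c) and \eqref{algebra}.

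\begin{lem}\label{seed}
Let $b(\psi)=\epsilon\sin(\psi/2)$. For small $\epsilon>0$, the function $U=(b-\chi)_+^2/b$ belongs to $\cS$.
\end{lem}

\begin{proof}
Put $t=\chi/b$. Where $t<1$ we have $\xi=U_\psi=(1-t^2)b'$ and $\eta=-U_\chi=2(1-t)$, so (a) and (b) hold. Where $t\ge1$, a function touching from above has zero gradient and nonnegative Hessian, so (c) and (d) hold there.

Where $t<1$, we have $\tau=\tan(\chi+kU)\ge b\,(t+3(1-t)^2)$ and
\[
D^2U+\tau G\ge\frac2b(d\chi-tb'd\psi)^2+\nu\,d\psi^2,\qquad \nu=\tau(1-\xi^2)-\frac b4(1-t^2).
\]
With $u=1-t$,
\[
t+3(1-t)^2-\tfrac14(1-t^2)-2(1-t)=1-\tfrac72u+\tfrac{13}4u^2\ge\tfrac3{52}.
\]
Since $\xi=O(\epsilon)$, it follows that $\nu/b\ge2(1-t)+\frac1{20}$ for small $\epsilon$. So $D^2U+\tau G$ is positive definite, with determinant at least $4(1-t)+\frac1{10}$. As $\det G\le4(1-t)$ and $\tau=O(\epsilon)$, the claim follows from \eqref{algebra}.
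\end{proof}

Conditions (a)--(d) pass to the upper semicontinuous envelope of a supremum \cite[Lemma 4.2]{CIL}. Hence $\cS$ has a largest element, which we call $V$. It is invariant under $\psi\mapsto2\pi-\psi$. From now on $\Theta$ and $\tau$ are evaluated on $V$, and we write $DV=(\xi,-\eta)$.

\begin{prop}\label{perron}
We have $\Theta>0$ in $Q$. The function $V$ is locally Lipschitz and locally semiconvex, and in the sense of distributions
\begin{equation}\label{convex}
D^2V\ge-\tau\,G(DV).
\end{equation}
If $\varphi$ touches $V$ from below at $x$ and $D\varphi(x)\in\cP$, then
\begin{equation}\label{super}
\Phi(D^2\varphi,D\varphi)\le\Theta\quad\text{at }x .
\end{equation}
\end{prop}

\begin{proof}
The set $\{V=V_0\}$ is closed in $Q$, and it is not all of $Q$ because $V\le\psi$. Suppose it is nonempty. Choose an open disc $B_r(x')\subset\{V<V_0\}$ whose boundary meets this set at a point $x_1\in Q$. Let $h=e^{-L|x-x'|^2}-e^{-Lr^2}$, with $L$ so large that $\tr(G(DV_0)^{-1}D^2h)>0$ on a small closed disc around $x_1$. For small $\delta>0$, the function $V-V_0+\delta h$ is zero at $x_1$ and negative on the boundary of that disc. So $\varphi=V_0-\delta h$ touches $V$ from above inside it. But $\Phi(D^2\varphi,D\varphi)<0$, which contradicts (c). Thus $\Theta>0$, and by semicontinuity $\tau$ is locally bounded.

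Work on a small rectangle where $2\tau\le C$, and use the coordinates $(\psi,e^{C\chi})$. By (d), every function touching $V+C\psi^2$ from above has nonnegative Hessian in these coordinates. So $V+C\psi^2$ is convex in them (see \cite{HL2}), and $V$ is locally Lipschitz and semiconvex. Now \eqref{convex} holds at points of twice differentiability by (d), and the singular part of $D^2V$ is nonnegative.

Suppose that \eqref{super} fails, and normalize $\varphi(x)=V(x)$. We have $V(x)<\min\{\psi,2\pi-\psi\}$, since otherwise $D\varphi(x)=(\pm1,0)\notin\cP$. For small $\gamma,r>0$ and $0<\delta<\gamma r^2$, replace $V$ on $B_r(x)$ by $\max\{V,\varphi+\delta-\gamma|\cdot-x|^2\}$. The result belongs to $\cS$ and exceeds $V$ at $x$, which is impossible.
\end{proof}

In particular, along horizontal and vertical lines,
\begin{equation}\label{lines}
\partial_\psi\xi\ge-\tau(1-\xi^2),\qquad \partial_\chi\eta\le2\tau\eta .
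\end{equation}
By (a) and (b), $V$ extends continuously to $\overline Q$, and it vanishes on every side of $Q$ except the bottom side $\chi=0$.

\begin{lem}\label{gradient}
We have $V>0$ in $Q$, and $V\ge c\,(\pi/2-\chi)$ near each point of $(0,2\pi)\times\{\pi/2\}$, for some $c>0$. For each $\delta>0$, $|\xi|$ is bounded away from $1$ on $\{\delta\le\chi\le\pi/2-\delta\}$. Locally in $Q$, the gradient $DV$ lies in a compact subset of $\cP$.
\end{lem}

\begin{proof}
Fix $\psi_0\in(0,2\pi)$. By Lemma \ref{seed} there are $r,\chi_0>0$ such that $V>0$ on $[\psi_0-2r,\psi_0+2r]\times(0,\chi_0]$. For $|\psi_1-\psi_0|\le r$, consider
\[
\varphi=\epsilon\big(e^{L(\pi/2-\chi)}-1-e^{L\pi/2}r^{-2}(\psi-\psi_1)^2\big)
\]
on the rectangle $|\psi-\psi_1|\le r$, $\chi_0\le\chi\le\pi/2$. It has $D\varphi\in\cP$ and $\Phi(D^2\varphi,D\varphi)=\arctan(L/2)-O(\epsilon)$. Choose $L$ large and then $\epsilon$ small. Then $\Phi>\pi/2-\chi_0\ge\Theta$, and $\varphi\le V$ on the boundary of the rectangle. By \eqref{super}, $\varphi\le V$ inside. Taking $\psi=\psi_1$ proves the first sentence.

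On the strip $\delta\le\chi\le\pi/2-\delta$, the function $\Theta$ is positive up to the sides of $Q$, so $2\tau\le C$. By \eqref{lines}, $(1-\xi)e^{-C\psi}$ is nonincreasing in $\psi$. Since $V\ge0=V(2\pi,\chi)$, to the right of any point there are points with $\xi\le0$. Hence $1-\xi\ge e^{-2\pi C}$, and by symmetry the same holds for $1+\xi$.

Given $(\psi,\chi)\in Q$, choose $\chi'<\pi/2$ with $V_0(\chi')\le\frac12V(\psi,\chi)$. By \eqref{lines},
\[
\tfrac12V(\psi,\chi)\le\int_\chi^{\chi'}\eta\le C\eta(\psi,\chi),
\]
with $C$ locally uniform. So $\eta$ is locally bounded below by a positive constant. (These computations are made on almost every line, which suffices.)
\end{proof}

\begin{prop}\label{interior}
The function $V$ is $C^1$ in $Q$, and
\[
\Gamma=\{(x,v,p):x\in Q,\ v=V(x),\ p=DV(x)\}
\]
is a smooth, embedded, special Legendrian open disc in $Y$.
\end{prop}

\begin{proof}
For the moment define $\Gamma$ using all subgradients $p\in\partial V(x)$. By Lemma \ref{gradient} these lie locally in a compact subset of $\cP$. Fix a small disc in $Q$ and a constant $C$ with $CI-\tau G\ge I$ over it. Then $V+\frac C2|x|^2$ is uniformly convex. Its Legendre transform $u(s)$ is $C^{1,1}$ on the open set of its subgradients, and the part of $\Gamma$ over the disc is parametrized by
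\begin{equation}\label{param}
x=Du(s),\qquad p=s-Cx,\qquad v=s\cdot x-u-\tfrac C2|x|^2 .
\end{equation}

For $E>0$ put $\Psi(E,p)=\Phi(E^{-1}-CI,p)$. This is a branch of the argument of $\det(E+iG^{-1}(I-CE))$, and its derivative in $E$ is
\[
d\Psi=-\tr\Big(\big[EGE+(I-CE)G^{-1}(I-CE)\big]^{-1}dE\Big).
\]
The matrix in brackets is positive definite for every symmetric $E$. So $\Psi$ extends analytically to a neighborhood of $\{E\ge0\}$, and $-\Psi$ is uniformly elliptic on compact sets. We claim that
\begin{equation}\label{dual}
\Psi(D^2u,p)=\Theta\qquad\text{for almost every }s .
\end{equation}

Let $u$ be twice differentiable at $s$, with $E=D^2u(s)$. For each $\epsilon>0$, a quadratic polynomial with gradient $p$ and Hessian $(E+\epsilon I)^{-1}-CI$ touches $V$ from below at $x$. Thus $\Psi(E,p)\le\Theta$ by \eqref{super}. If $E$ is invertible, then $V$ is twice differentiable at $x$, and (c) gives the opposite inequality.

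To treat singular $E$, we mollify $V$. Since $G$ is concave and nonnegative and $\tau$ is continuous and positive, \eqref{convex} and Jensen's inequality give
\[
D^2V_\delta\ge-(\tau+o(1))\,G(DV_\delta).
\]
The Legendre transforms $u_\delta$ of $V_\delta+\frac C2|x|^2$ converge to $u$ locally in $C^1$. Passing to the weak limit in the resulting upper bound for $D^2u_\delta$, we obtain
\[
E\le E_*:=(CI-\tau G(p))^{-1}\qquad\text{almost everywhere.}
\]
Let $E$ be singular and put $E_\epsilon=(1-\epsilon)E+\epsilon E_*$. Then $E_\epsilon^{-1}-CI\ge-\tau G$, and the largest eigenvalue of this matrix tends to infinity as $\epsilon\to0$. Hence $\Psi(E,p)\ge\frac\pi2-\arctan\tau=\Theta$. This proves \eqref{dual}.

By Theorem \ref{planar}, $u$ is real analytic. So $\Gamma$ is a closed analytic surface in $Q\times\R\times\cP$, and it is special Legendrian by \eqref{upsilon}, \eqref{param} and \eqref{dual}. If some $\partial V(x)$ contained a segment, then by analyticity it would contain the whole intersection of a line with $\cP$. This is impossible, as $\partial V(x)$ is compact in $\cP$. So $V$ is $C^1$ and $\Gamma$ is homeomorphic to $Q$. Finally, our coordinates are injective on the range $x\in Q$, $|v|<\pi$.
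\end{proof}

Since $DV$ is continuous, \eqref{convex} now holds along every line segment in $Q$.

\section{Behavior at the Boundary}

We first find the values of $V$ on the bottom side of $Q$.

\begin{lem}\label{trace}
We have $V(\psi,0)=\min\{\psi,\frac\pi{2k},2\pi-\psi\}$.
\end{lem}

\begin{proof}
Write $g=V(\cdot,0)$, and write $T$ for the right-hand side. Then $0<g\le T$ on $(0,2\pi)$. We claim that if $\phi(\psi)$ touches $g$ from below at $\psi_0$, with $\phi(\psi_0)=g(\psi_0)<\pi/2k$ and $|\phi'(\psi_0)|<1$, then
\begin{equation}\label{oneD}
\phi''+(1-\phi'^2)\tan k\phi\le0\quad\text{at }\psi_0 .
\end{equation}
Suppose not. We have $g(\psi_0)<T(\psi_0)$, since $|\phi'|<1$. After subtracting a small multiple of $(\psi-\psi_0)^2$, we find a closed interval $I$ around $\psi_0$ and $\delta>0$ such that $\phi+2\delta<g$ on $\partial I$, while on $I$
\[
\phi\le g,\qquad \phi+2\delta<T,\qquad|\phi'|<1,\qquad\arctan\frac{\phi''}{1-\phi'^2}+k\phi>2k\delta .
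\]
Choose $\chi_1<\delta$ so that $V>g-\delta/2$ for $\chi\le\chi_1$, and let $U=\phi(\psi)-\delta+2\delta e^{-L\chi}$ on $I\times(0,\chi_1]$. For large $L$,
\[
\Phi(D^2U,DU)=\arctan\frac{\phi''}{1-\phi'^2}+\arctan\frac L2>\frac\pi2-kU ,
\]
and $U<V$ where $\psi\in\partial I$ or $\chi=\chi_1$. So replacing $V$ by $\max\{V,U\}$ on this rectangle gives an element of $\cS$. It exceeds $V$ near $(\psi_0,0)$, which is impossible. This proves \eqref{oneD}.

For $0<a<\pi/2k$, let $\phi_a$ be the even solution of $\phi''+\frac12(1-\phi'^2)\tan k\phi=0$ with $\phi_a(0)=a$, on the interval $(-l_a,l_a)$ where it is positive. Then
\[
1-\phi_a'^2=\Big(\frac{\cos ka}{\cos k\phi_a}\Big)^{1/k}\le e^{-k(a^2-\phi_a^2)/2}.
\]
Since $k\ge3$ and $ka^2/2\le1/2$, this gives $\phi_a'^2\ge a^2-\phi_a^2$. Consequently $l_a\le\pi/2$, and $l_a=\int_0^ad\phi/|\phi'|$ tends to $\pi/2k$ as $a\to\pi/2k$. The functions $\phi_a$ then tend to $\frac\pi{2k}-|\psi|$.

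By \eqref{oneD}, no translate of $\phi_a$ whose closed domain lies in $(0,2\pi)$ can lie below $g$ and meet it. We start from $\phi_a(\cdot-\pi)<g$ for small $a$, increase $a$, and then translate. This shows that $\phi_a(\cdot-\psi_1)\le g$ whenever $l_a<\psi_1<2\pi-l_a$. Letting $a\to\pi/2k$ gives $g\ge T$.
\end{proof}

\begin{notn}
Extend $V$ by zero to the strip $\R\times[0,\pi/2]$, and let $W=V_0-V=\Theta/k$. Then $W$ vanishes on the two edges
\[
E_-=\Big(\frac\pi{2k},2\pi-\frac\pi{2k}\Big)\times\{0\},\qquad E_+=(0,2\pi)\times\Big\{\frac\pi2\Big\}.
\]
When working at a point $x_0$ of a boundary line of the strip, we write $y$ for the distance to that line and $B_r^+$ for the open half-disc in the strip centered at $x_0$. A slope $a$ is \emph{admissible} if $D(V_0-ay)\in\cP$. This means $a>-1/k$ at the bottom and $a<1/k$ at the top.
\end{notn}

\begin{lem}\label{hopf}
Given a compact set $I$ of admissible slopes and $\gamma>0$, there is $c>0$ with the following property. Let $a\in I$ and $r\le1/2$, and let $D\subset B_r^+\cap\{y\ge\gamma r\}$ be a closed disc of radius $\gamma r$.
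\begin{enumerate}
\item If $W\ge ay$ in $B_{2r}^+$ and $W\ge ay+\gamma r$ on $D$, then $W\ge(a+c)y$ in $B_{cr}^+$.
\item If $r\le c$, $W\le ay$ in $B_{2r}^+$, and $W\le ay-\gamma r$ on $D$, then $W\le(a-c)y$ in $B_{cr}^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x_0$ as the origin. By compactness we may assume that $a$ is close to a fixed $a_0$ and that $D\supset rD_0$ for a fixed closed disc $D_0$. Let $G_0=G(D(V_0-a_0y))$, and fix a smooth domain $O$ with $B_1^+\subset O\subset B_2^+$. Let $h$ solve
\[
\tr(G_0^{-1}D^2h)=c_1\ \text{ in }O\setminus D_0,\qquad h=0\ \text{ on }\partial O,\qquad h=1\ \text{ on }\partial D_0 .
\]
If $c_1>0$ is small, the Hopf lemma gives $h\ge c_2y$ near the origin, with $c_2>0$.

For small $\delta<\gamma$, let $\varphi_\pm=V_0-ay\pm\delta r\,h(x/r)$. Then $D\varphi_\pm\in\cP$, and the eigenvalues of $G(D\varphi_\pm)^{-1}D^2\varphi_\pm$ satisfy $\pm(\lambda_1+\lambda_2)\ge c_1\delta/2r$ and $|\lambda_i|\le C\delta/r$. The functions $\varphi_\pm$ cannot touch $V$ where $\psi\notin(0,2\pi)$, because $V$ is independent of $\chi$ there.

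In case (1), $V\le\varphi_-$ on the boundary of $r(O\setminus D_0)$, and $\Phi(D^2\varphi_-,D\varphi_-)<0$. By (c), $V\le\varphi_-$ inside. In case (2), $V\ge\varphi_+$ on the boundary, and for $r\le\delta$
\[
\Phi(D^2\varphi_+,D\varphi_+)=\int_{-\lambda_2}^{\lambda_1}\frac{dt}{1+t^2}\ge\frac{c_3r}{\delta},
\]
with $c_3>0$ independent of $\delta$. Since $\Theta=kW\le Cr$, we get $V\ge\varphi_+$ from \eqref{super} once $\delta$ is small. In both cases the conclusion follows from $h\ge c_2y$.
\end{proof}

\begin{lem}\label{slopes}
As $x\to x_0$ in the open strip, the quotient $W/y$ tends to
\begin{enumerate}
\item a positive admissible slope, if $x_0\in E_+\cup E_-$;
\item $1/k$, if $x_0=(0,\pi/2)$;
\item $+\infty$, if $x_0=(\pi/2k,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_-\le a_+$ be the lower and upper limits of $W/y$ at $x_0$.

(1) Since $W>0$, Lemma \ref{hopf}(1) with $a=0$ gives $a_->0$. On $E_+$ we have $a_+<1/k$ by Lemma \ref{gradient}. To see that $a_+<\infty$ at $x_0=(\psi_0,0)\in E_-$, fix a small $r>0$, and then $\chi_1>0$ such that $W\le r^2/10$ for $|\psi-\psi_0|\le2r$ and $\chi\le\chi_1$. For $|\psi_1-\psi_0|\le r$, let
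\[
\varphi=V_0-L(1-e^{-4\chi})-\tfrac1{10}(\psi-\psi_1)^2
\]
on the rectangle $|\psi-\psi_1|\le r$, $0\le\chi\le\chi_1$. For large $L$ we have $\Phi(D^2\varphi,D\varphi)\ge\frac\pi4-\frac14>\Theta$, and $\varphi\le V$ on the boundary. By \eqref{super}, $\varphi\le V$ inside, so $W(\psi_1,\chi)\le4L\chi$.

Thus $[a_-,a_+]$ is a compact interval of admissible slopes. Suppose $a_-<a_+$. Given $\epsilon>0$, we have $(a_--\epsilon)y\le W\le(a_++\epsilon)y$ in $B_{2r}^+$ for small $r$. Let $x_r$ be the point with $y=r/2$ on the vertical line through $x_0$. By (b), we have $W(x)\ge W(x_r)-C|x-x_r|$ on one side of the horizontal line through $x_r$, and $W(x)\le W(x_r)+C|x-x_r|$ on the other. Compare $W/y$ at $x_r$ with $(a_-+a_+)/2$. We find a disc $D$ as in Lemma \ref{hopf} on which either $W\ge a_-y+\gamma r$ or $W\le a_+y-\gamma r$, with $\gamma$ independent of $\epsilon$ and $r$. For $\epsilon<c$, that lemma contradicts the definition of $a_-$ or of $a_+$.

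(2) We have $W\le y/k$, with equality where $\psi\le0$. If $a_-<1/k$, apply Lemma \ref{hopf}(1) with $a=a_--\epsilon$ and a disc in $\{\psi<0\}$. This again contradicts the definition of $a_-$.

(3) Since $V\le\psi$ near $x_0$, we have $W\ge(\frac\pi{2k}-\psi)-y/k$. Suppose $a_-<\infty$. For small $\gamma$, we then have $W\ge a_-y+\gamma r$ on the disc of radius $\gamma r$ centered at $x_0+(-r/2,2\gamma r)$. Lemma \ref{hopf}(1) gives the same contradiction.
\end{proof}

We can now locate the limit points of $\Gamma$. Recall that $|z_1|^2=2k(1-\xi)$ and $|w|^2=2k\eta$. By symmetry it is enough to consider the half $\psi\le\pi$ of $\partial Q$.

\begin{prop}\label{cluster}
Let $x_j\in Q$ converge to $x_0\in\partial Q$, and let $DV(x_j)=(\xi_j,-\eta_j)$.
\begin{enumerate}
\item If $x_0\in E_+\cup E_-$, then $\xi_j\to0$ and $\eta_j$ tends to a finite positive limit, which depends only on $x_0$.
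\item If $x_0=(0,\chi_0)$ with $0<\chi_0\le\pi/2$, then $\eta_j\to0$ and $\limsup|\xi_j|<1$.
\item If $x_0=(\psi_0,0)$ with $0<\psi_0\le\pi/2k$, then $\eta_j\to\infty$. If moreover $\psi_0<\pi/2k$, then $\xi_j\to1$.
\item If $x_0=(0,0)$ and $\eta_j$ is bounded, then $\limsup|\xi_j|<1$.
\end{enumerate}
Furthermore, $\eta\le C/\chi$ on $Q$.
\end{prop}

\begin{proof}
Write $x_j=(\psi_j,\chi_j)$. Suppose first that $x_0\in E_+\cup E_-$ or $x_0=(0,\pi/2)$, so that $W/y$ has a limit $a\in(0,\infty)$. The functions
\[
V_j(x)=y_j^{-1}\big(V(x_j+y_jx)-V(x_j)\big),\qquad |x|\le1/2,
\]
converge uniformly to the linear function with gradient $D(V_0-ay)$. Here $\tau\le C/y_j$. By \eqref{lines}, $V_j+C\psi^2$ is convex along the horizontal axis, and $V_j$ is a convex function of $e^{2C\chi}$ along the vertical axis. (The extension by zero only adds a convex corner.) Hence $DV(x_j)\to D(V_0-ay)$. This proves (1), and also (2) for $\chi_0=\pi/2$.

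For $\chi_0<\pi/2$ in (2), the bound on $\xi_j$ is in Lemma \ref{gradient}. By \eqref{lines},
\[
\eta_j\le C\int_{\chi_j/2}^{\chi_j}\eta(\psi_j,\chi)\,d\chi\le CV(\psi_j,\chi_j/2)\le C\psi_j\to0 .
\]

Next let $x_0=(\pi/2k,0)$, and suppose that $\eta_j\le L$ along a subsequence. Put $\Theta_j=\Theta(x_j)$, so that $\Theta_j\to0$. Since $\partial_\chi\Theta=k\eta-1\ge-1$, we have $\Theta\ge\Theta_j/2$ on the vertical segment of length $\Theta_j/2$ above $x_j$. By \eqref{lines}, $\eta\le e^2L$ on this segment. At its upper end, therefore, $\Theta\le(1+ke^2L)\Theta_j$ and $\chi\ge\Theta_j/2$. This contradicts Lemma \ref{slopes}(3).

Now let $x_0=(\psi_0,0)$ with $0\le\psi_0<\pi/2k$, and put $Z=\psi-V\ge0$. By Lemma \ref{trace}, $Z(x_j)\to0$. On the horizontal segment from $(0,\chi_j)$ to $x_j$ the function $\tau$ is uniformly bounded. So \eqref{lines} and $V\ge0$ give
\[
Z(x_j)=\int_0^{\psi_j}(1-\xi)\,d\psi\ge c\,\psi_j(1-\xi_j),\qquad \xi_j\ge-C\psi_j .
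\]
Thus $\xi_j\to1$ if $\psi_0>0$, and $\liminf\xi_j\ge0$ if $\psi_0=0$. To finish the proofs of both (3) and (4), it remains to rule out that
\begin{equation}\label{pinch}
\xi_j\to1\quad\text{and}\quad\eta_j\le L .
\end{equation}

Assume \eqref{pinch}. Fix a small $\beta>0$ and consider the segment $x_j+t(1,\beta)$ for $0\le t\le t_j:=\frac\pi{2k}-\psi_j$. The derivative of $Z$ along it is $m=(1-\xi)+\beta\eta$. By \eqref{convex},
\[
m'\le\tau\big(1-\xi^2+2\beta^2\eta\big)\le\frac{2m}{\Theta}.
\]
On the segment $\Theta=k(t_j-t)+kZ-\chi$. By this formula and Lemma \ref{slopes}(3), we have $\chi\le\Theta/8$ there if $\beta$ is small and $j$ is large. Since $k\ge3$, it follows that $\Theta\ge\frac83(t_j-t)$. Hence
\[
m(t)\le m(0)\Big(\frac{t_j}{t_j-t}\Big)^{3/4}.
\]
The right-hand side is integrable, and we obtain
\[
Z\Big(\frac\pi{2k},\chi_j+\beta t_j\Big)\le Z(x_j)+4t_j(1-\xi_j+\beta\eta_j).
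\]
Let $j\to\infty$. As $\beta$ was arbitrary, $W(\frac\pi{2k},\chi)\le Z(\frac\pi{2k},\chi)\le4L\chi$ for all small $\chi$. This contradicts Lemma \ref{slopes}(3).

Finally, $\eta$ is bounded on $\{\chi\ge\delta\}$ by (1) and (2). By Lemmas \ref{trace} and \ref{slopes} and compactness, $\Theta\ge c\chi$ near the bottom side. There \eqref{lines} gives $\chi\,\eta(\psi,\chi)\le C\int_{\chi/2}^\chi\eta\le CV(\psi,\chi/2)\le C$.
\end{proof}

\section{Reflection and Completion of the Shrinker}

We need a reflection principle that assumes no regularity at the boundary.

\begin{prop}\label{reflection}
Let $\sigma$ be one of $\sigma_0,\sigma_+,\sigma_-$, with fixed set $\Pi$, and let $\cU\subset Y$ be open and $\sigma$-invariant. Let $f$ be, up to sign, one of the functions in Lemma \ref{reduction}(2), with $f\circ\sigma=-f$. Let $\hat\Gamma\subset Y$ be an embedded special Legendrian open disc such that $\hat\Gamma\cap\cU$ lies in $\{f>0\}$ and is closed in $\cU\setminus\Pi$.

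Then there is a proper special Legendrian immersion $\iota:\tilde\Sigma\to\cU$ such that $0$ is a regular value of $f\circ\iota$, the set $\{f\circ\iota>0\}$ maps diffeomorphically onto $\hat\Gamma\cap\cU$, and $\sigma$ lifts to an involution of $\tilde\Sigma$ with fixed set $\{f\circ\iota=0\}$.
\end{prop}

\begin{proof}
We first show that $\hat\Gamma$ has finite area near each $q\in\Pi\cap\cU$. Choose coordinates in which $\Pi=\{\nu=0\}$, where $\nu$ takes values in $\R^3$. Since $\re\Upsilon$ vanishes on $\Pi$, the plane $T_q\Pi$ is not $J$-complex. So in a small ball $B_r(q)$ we have $|\nabla\nu|^2\ge c>0$ and $|\Delta\nu|\le C$ on $\hat\Gamma$. Shrinking $r$, we get $\Delta|\nu|\ge-C$ and $\Delta|\nu|^2\ge c$ there.

Let $\beta\ge0$ be a smooth function on $Y$ which vanishes exactly on $\overline B_{r/2}(q)$. For large $L$, the function $h=|\nu|+L|\nu|^2-\beta$ satisfies $\Delta h\ge1$ on $\hat\Gamma\cap B_r(q)$. Let $\phi\ge0$ be a cutoff supported in $B_r(q)$ and equal to $1$ on $B_{3r/4}(q)$. For $\epsilon>0$ the function $(h-\epsilon)_+$ vanishes near $\Pi$, so
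\[
\mathrm{Area}\big(\hat\Gamma\cap B_{r/2}(q)\cap\{h>\epsilon\}\big)\le\int_{\hat\Gamma}\phi\,\Delta(h-\epsilon)_+\le\int_{\hat\Gamma}h_+|\Delta\phi| .
\]
The last integrand is supported away from $\Pi$, and hence in a compact subset of $\hat\Gamma$. Letting $\epsilon\to0$ proves that the area is finite.

The boundary of the current $[\hat\Gamma]$ in $\cU$ is a locally flat chain supported in $\Pi$, so $\sigma_\#$ fixes it \cite[4.1.15]{Fe}. Thus $T=[\hat\Gamma]-\sigma_\#[\hat\Gamma]$ is an integral cycle in $\cU$, and it is semicalibrated by $\re\Upsilon_0$. By Theorem \ref{cycles}, its support is the union of a smooth embedded special Legendrian surface $\Sigma$ and a discrete subset of $\Pi$. The map $\sigma$ is an anticonformal involution of $\Sigma$. Its fixed set $\Sigma\cap\Pi=\Sigma\cap\{f=0\}$ is therefore a smooth curve, with $\hat\Gamma$ on one side and $\sigma\hat\Gamma$ on the other. So $\Sigma$ is an open subset of the double of a simply connected surface with boundary, and it has genus zero.

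Let $q$ be a singular point. By the monotonicity formula, $T$ has finite density at $q$, and each end of $\Sigma$ at $q$ contributes at least $1$ to it. So there are finitely many such ends, and since the genus is zero they are annuli. They have area $O(r^2)$ in $B_r(q)$, so a logarithmic cutoff shows that they are conformally punctured discs. By the removable singularity theorem for pseudoholomorphic curves \cite{McS}, we may fill in the punctures. We obtain a Riemann surface $\tilde\Sigma$ and a proper smooth map $\iota:\tilde\Sigma\to\cU$, and $\sigma$ lifts to an anticonformal involution of $\tilde\Sigma$.

By Lemma \ref{reduction}(2) and Theorem \ref{HW}, near each of its zeros $f\circ\iota$ has a nodal set made of $2m$ arcs, where $m\ge1$ is the order of vanishing. The involution fixes these arcs pointwise, and so also their common endpoint. Its fixed set is a smooth curve, so $m=1$. Thus $d(f\circ\iota)\ne0$ at every zero. In particular the conformal map $\iota$ is an immersion at the added points.
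\end{proof}

\begin{prop}\label{surface}
There are a surface $S$ without boundary and a special Legendrian immersion $S\to Y$ which is proper as a map into $\C^3$, and whose image is the closure of $\bigcup_{g\in\cG}g\Gamma$.
\end{prop}

\begin{proof}
By Proposition \ref{cluster}(1), $DV$ extends continuously to $E_\pm$, and the limit points of $\Gamma$ over $E_\pm$ are fixed by $\sigma_\pm$. Apply Proposition \ref{reflection} to $\Gamma$ with
\[
\sigma=\sigma_+,\qquad f=\re w,\qquad\cU=\{0<\psi<2\pi,\ 0<\chi<\pi,\ |v|<\pi\}.
\]
The union $\Gamma'$ of $\Gamma$, $\sigma_+\Gamma$ and the limit points over $E_+$ is a continuous graph over $(0,2\pi)\times(0,\pi)$. It thus has a single sheet at each point, and so it is a smooth embedded special Legendrian disc.

We now attach a boundary to $\Gamma'$. Over $E_-$, apply Proposition \ref{reflection} with
\[
\sigma=\sigma_-,\quad f=\im w,\quad\cU=\Big\{\frac\pi{2k}<\psi<2\pi-\frac\pi{2k},\ |\chi|<\frac\pi2,\ \Big|v-\frac\pi{2k}\Big|<\pi\Big\}.
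\]
Conjugating by $\sigma_+$ treats the opposite edge, whose reflection is $\sigma_+\sigma_-\sigma_+$.

At the side $\psi=0$, take
\[
\sigma=\sigma_0,\qquad f=\im(z_1\bar z_2)=|z_1z_2|\sin\psi,\qquad\cU=\Big\{|\psi|<\frac\pi{4k},\ |v|<\pi\Big\},
\]
where now $w\in\C$ is arbitrary. By Proposition \ref{cluster}, a limit point of $\Gamma'$ in $\cU\setminus\Gamma'$ has $\psi=v=0$, and either $w=0$ or $\chi\in\{0,\pi\}$. It is therefore fixed by $\sigma_0$, and Proposition \ref{reflection} applies. The side $\psi=2\pi$ is treated in the same way, with $\sigma_0$ and $-f$.

We obtain a smooth surface with boundary $\overline\Gamma{}'$, immersed in $Y$, with interior $\Gamma'$. Each boundary component comes with an element $\sigma\in\cG$ which fixes it and extends the immersion smoothly across it. The immersion is proper as a map into $\C^3$. Indeed, by Proposition \ref{cluster}, a sequence in $\Gamma'$ with $w$ bounded has $|\xi|$ bounded away from $1$. A subsequence converges to a point of $\Gamma'$ or of one of the sets $\cU$ above, over which the extension is proper.

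Let $S$ be the quotient of $\cG\times\overline\Gamma{}'$ in which $(g,p)$ is identified with $(g\sigma,p)$ whenever $p$ lies on a boundary component with reflection $\sigma$. Since $\cG$ is finite, the map $(g,p)\mapsto g(p)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=2k+1$ with $k\ge3$. Replace $S$ by its component containing $\{1\}\times\Gamma'$, and let $F$ be the immersion of $M=S\times S^1\times S^{k-1}\times S^{k-1}$ given by Lemma \ref{reduction}. It is a smooth, connected, proper Lagrangian shrinker. In particular $M$ is complete.

The group $SO(k)$ acts isometrically on $M$ by rotating the first sphere factor. It has no fixed points, and the orbit through a point has intrinsic diameter at most $\pi|z_1|$. By Proposition \ref{cluster}(3), there are $q_j\in M$ with $z_1(q_j)\to0$ and $\re w(q_j)\to+\infty$. We claim that the supremum of $|A|$ over the intrinsic unit ball about $q_j$ tends to infinity.

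Otherwise, along a subsequence, $|A|$ is uniformly bounded on these balls. The sectional curvature is then bounded by the Gauss equation. Geodesics are space curves of bounded curvature, so there are no short geodesic loops, and the injectivity radius near $q_j$ is bounded below. For large $j$, the orbit of $q_j$ therefore lies in a small convex ball and has a unique center of mass \cite{GK}. This center is fixed by $SO(k)$, which is a contradiction. Hence $\sup_M|A|=\infty$.

On $\Gamma$ we have $|\im w|^2=2k\eta\sin^2\chi\le C$ by Proposition \ref{cluster}, and $\cG$ preserves $|\im w|$. So $F(M)$ lies within a bounded distance of the line $\ell=\{0\}\times\{0\}\times\R$. A proper shrinker has finite entropy \cite{DX,CM}, so its volume in unit balls is uniformly bounded. Thus its volume growth is at most linear.

For even $n\ge8$, take the product of the example in $\C^{n-1}$ with the circle of radius $\sqrt2$ in $\C$.
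\end{proof}

\begin{proof}[Proof of Corollary \ref{typeII}]
The preceding proof gives $p_j\in M$ with $|A(p_j)|\to\infty$ and $\re w(p_j)\to+\infty$. Using $\sigma_+\Gamma$ in place of $\Gamma$ gives such points with $\re w(p_j)\to-\infty$. Given $x\in\ell\setminus\{0\}$, choose the sequence for which $F(p_j)/|F(p_j)|\to x/|x|$, and set $t_j=-|x|^2/|F(p_j)|^2$. Then $F_{t_j}(p_j)\to x$ and $|t_j|\,|A_{F_{t_j}}(p_j)|^2=|A(p_j)|^2\to\infty$.
\end{proof}

\appendix
\section{Results from Regularity Theory}

We state three known results in the form in which they were used. The first is the classical regularity theorem for elliptic equations in two variables. It follows by applying the $C^{1,\alpha}$ estimate for linear equations with measurable coefficients to difference quotients; see \cite{BN} and \cite[Chapter 12]{GT}.

\begin{thm}\label{planar}
Let $u$ be a $C^{1,1}$ function on a planar domain which satisfies $\mathcal F(D^2u,Du,u,s)=0$ almost everywhere, with $D^2u$ in a compact convex set $\mathcal K$ of symmetric matrices. Suppose that $\mathcal F$ is real analytic, with positive definite derivative in the matrix variable, near each point $(E,Du(s),u(s),s)$ with $E\in\mathcal K$. Then $u$ is real analytic.
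\end{thm}

The second is due to De Lellis, Spadaro and Spolaor \cite{DSS}. The case of Legendrian cycles in contact five-manifolds, which is the one we need, was proved earlier by Bellettini \cite{Bel}.

\begin{thm}\label{cycles}
Let $\omega$ be a smooth $2$-form of comass at most one on a Riemannian manifold. Let $T$ be a two-dimensional locally integral cycle such that $\omega$ equals $1$ on almost every oriented tangent plane of $T$. Then the support of $T$ is a smooth embedded surface outside a discrete set.
\end{thm}

The third is the theorem of Hartman and Wintner \cite{HW}.

\begin{thm}\label{HW}
Let $f\not\equiv0$ be a smooth real function on a disc in $\C$, with $f(0)=0$ and $|\Delta f|\le C(|f|+|\nabla f|)$. Then $f=\re(az^m)+O(|z|^{m+1})$ for some $m\ge1$ and $a\ne0$, and near $0$ the zero set of $f$ consists of $2m$ arcs issuing from $0$.
\end{thm}

\end{document}
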